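\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\TV}[1]{\left\lVert #1 \right\rVert_{\textup{TV}}}
\newcommand{\Ber}{\textup{Ber}}
\newcommand{\lsem}{\llbracket}
\newcommand{\rsem}{\rrbracket}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\dif}{\textup{d}}

\begin{document}
\title[Product approximations for the open ASEP]{Product approximations for the open ASEP from ratios of partition functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nestoridi and Schmid showed that the stationary distribution of the open ASEP, restricted to a long interval, is close in total variation to a Bernoulli product measure. We give a short proof, in which the distance is bounded by ratios of partition functions. The bounds are explicit in the asymmetry, so they treat the asymmetric, weakly asymmetric and totally asymmetric process at once, and under weaker hypotheses. There is one exception. In the weakly asymmetric shock region we need an additional logarithm, and we show that the statement is false without it.
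\end{abstract}
\maketitle

\section{Introduction}\label{sec:Intro}

The asymmetric simple exclusion process with open boundaries describes a one-way traffic of particles between two reservoirs. Its stationary distribution has long-range correlations, but by a theorem of Liggett \cite{L}, a fixed window in the bulk looks like a product measure, unless the parameters lie on the coexistence line. Nestoridi and Schmid \cite{NS} asked how fast the window may grow. They answered this question regime by regime, using delocalization of random polymers, renewal theory, shock measures and last passage percolation.

In this article, we replace these four arguments by two. In the maximal current phase, we compute a second moment. In the high and low density phase, we compare the stationary weights to product weights, one configuration at a time. The only result used without proof, apart from textbook facts, is the orthogonality relation for the Al-Salam--Chihara polynomials.

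\subsection{Model and results}\label{sec:Results}

Let $q\in[0,1)$ and $\alpha,\beta>0$. The \textbf{open ASEP} is the Markov chain on $\{0,1\}^N$ in which a neighboring pair $10$ becomes $01$ at rate $1$, a pair $01$ becomes $10$ at rate $q$, a vacant site $1$ is filled at rate $\alpha$, and an occupied site $N$ is emptied at rate $\beta$. We write $\mu$ for its stationary distribution and $\mu_I$ for the marginal on a non-empty interval $I=\lsem a,b\rsem=\{a,\dots,b\}$. The Bernoulli-$\rho$-product measure on $I$ is denoted by $\Ber_I(\rho)$. Set
\begin{equation*}
u:=\frac{1-q}{\alpha}-1,\qquad v:=\frac{1-q}{\beta}-1,\qquad \kappa:=\frac{1}{1-q},
\end{equation*}
so that $u,v>-1$ and $\kappa\geq1$. The \textbf{maximal current phase} is given by $\max(u,v)<1$, the \textbf{low density phase} by $u>\max(1,v)$, and the \textbf{high density phase} by $v>\max(1,u)$. One speaks of the \textbf{fan region} if $uv<1$ and of the \textbf{shock region} if $uv>1$. Reflecting the segment and exchanging particles with holes swaps $u$ and $v$. We call this the \textbf{particle--hole symmetry}.

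Our first theorem covers the maximal current phase together with its boundary.

\begin{theorem}\label{thm:Max}
Let $\max(u,v)\leq1$, and suppose that $L:=\min(a-1,N-b)\geq140\kappa^2$. Then
\begin{equation*}
\TV{\mu_I-\Ber_I\Big(\frac12\Big)}\leq10\Big(\frac{|I|}{L}\Big)^{1/6}.
\end{equation*}
\end{theorem}

The second theorem makes no distinction between the fan and the shock region.

\begin{theorem}\label{thm:Low}
Let $u>\max(1,v)$. There are constants $c,C>0$, depending only on $u$ and $v$, such that for all $q\in[0,1)$, all $N$ and all $I=\lsem a,b\rsem$,
\begin{equation*}
\TV{\mu_I-\Ber_I\Big(\frac{\alpha}{1-q}\Big)}\leq C\kappa\, e^{-c(N-b)/\kappa}.
\end{equation*}
By the particle--hole symmetry, the same holds for $v>\max(1,u)$, with density $1-\frac{\beta}{1-q}$ and with $a-1$ in place of $N-b$.
\end{theorem}

We now compare with \cite{NS}, whose statements we number as in the arXiv version. We write $f\gg g$ if $f/g\to\infty$ as $N\to\infty$. The two corollaries below are immediate from the theorems.

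\subsubsection{Constant asymmetry}

\begin{corollary}\label{cor:ASEP}
Fix $q\in[0,1)$ and $\alpha,\beta>0$. Then $\TV{\mu_I-\Ber_I(\rho)}\to0$ in each of the following cases:
\begin{enumerate}
\item $\max(u,v)\leq1$, $\rho=\frac12$ and $\min(a,N-b)\gg|I|$;
\item $u>\max(1,v)$, $\rho=\frac{\alpha}{1-q}$ and $N-b\gg1$;
\item $v>\max(1,u)$, $\rho=1-\frac{\beta}{1-q}$ and $a\gg1$.
\end{enumerate}
\end{corollary}

Case (1) contains Theorem 1.2 of \cite{NS}, where $\min(a,N-b)\gg\log^2(N)$ is assumed in addition. Cases (2) and (3) contain Theorem 1.3 there, on the fan region, and Theorem 1.4, on a part of the shock region. Taking $q=0$ gives all three parts of Theorem 1.8, on the open TASEP.

\subsubsection{Weak asymmetry}

For the \textbf{open WASEP}, one fixes $u,v$ and lets $q=\exp(-c_qN^{-\varepsilon})$ with $c_q,\varepsilon>0$. Then $\kappa$ is of order $N^\varepsilon$.

\begin{corollary}\label{cor:WASEP}
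For the open WASEP, $\TV{\mu_I-\Ber_I(\rho)}\to0$ in each of the following cases:
\begin{enumerate}
\item $\max(u,v)\leq1$, $\rho=\frac12$ and $\min(a,N-b)\gg\max(|I|,N^{2\varepsilon})$;
\item $u>\max(1,v)$, $\rho=\frac{\alpha}{1-q}$ and $N-b\gg N^{\varepsilon}\log(N)$;
\item $v>\max(1,u)$, $\rho=1-\frac{\beta}{1-q}$ and $a\gg N^{\varepsilon}\log(N)$.
\end{enumerate}
\end{corollary}

Case (1) contains Theorem 1.5 of \cite{NS}, which has $N^{2\varepsilon}\log^2(N)$ or $N^{3\varepsilon}\log(N)$ in place of $N^{2\varepsilon}$, depending on the sign of $u+v$. The remaining statements are Theorem 1.6 and Conjecture 1.7 of \cite{NS}. They assert case (2) under the hypothesis $\min(a,N-b)\gg N^\varepsilon$, in the shock region and in the whole phase, respectively. We obtain them only with the extra logarithm, and this cannot be avoided.

\begin{proposition}\label{pro:Log}
Let $u=e$, $v=1$ and $q=\exp(-N^{-1/2})$, where $N=k^2$ with $k\in\N$. If $I$ is an interval of $k$ sites among the last $\frac15k\log(k)$ sites of the segment, then
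\begin{equation*}
\lim_{k\to\infty}\TV{\mu_I-\Ber_I\Big(\frac{\alpha}{1-q}\Big)}=1.
\end{equation*}
\end{proposition}

The choice $N-b=\lfloor k\sqrt{\log k}\rfloor$ is therefore a counterexample to Theorem 1.6 and Conjecture 1.7 of \cite{NS} as stated.

\subsection{Related work}\label{sec:Related}

After \cite{NS}, Yang \cite{Y} obtained total variation bounds near a boundary in the high and low density phase, on intervals of length of order $N/\log N$. The closest results are recent ones of Schmid and Yang, who allow entry and exit at both ends and work with constants that depend on $q$. In \cite{SY3}, they approximate $\mu$ in the maximal current phase and on its boundary by measures built from random walk excursions and meanders, even on macroscopic intervals. They also prove an exponential bound as in Theorem \ref{thm:Low} in the fan region. Their proofs combine path estimates for $q=0$ with an Askey--Wilson decomposition of a change of measure. In \cite{SY1}, they prove the exponential bound in the shock region under Liggett's condition, by analyzing a two-layer representation through a birth--death chain. Thus, for fixed $q$, much of Corollary \ref{cor:ASEP} is also covered by these papers. We do not recover their finer approximations or their more general boundary rates. What we add is a short argument, and control of the dependence on $q$.

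Our tools are classical. The recursion for the stationary weights and its matrix solution go back to Liggett \cite{L} and Derrida et al.\ \cite{DEHP}. The tridiagonal matrices below and their link to Al-Salam--Chihara polynomials are due to Sasamoto \cite{S}; see also \cite{BECE}. They are the transfer matrices of the Motzkin paths of Brak et al.\ \cite{BCEPR}, on which \cite{NS} is built. The identity in Lemma \ref{lem:Shift} is a form of the bidiagonal representations in \cite{MS,ED}, and of the expansion into shock measures in \cite{JM}. Total positivity of tridiagonal matrices is standard \cite{K}, and is used in \cite{SY3} to prove negative correlations. A pointwise comparison of unnormalized weights, in that case with the open TASEP, appears in work of Hegde and Yang on large deviations \cite{HY}.

\subsection{Main ideas and concepts}\label{sec:Ideas}

In the maximal current phase, the density of $\mu_I$ with respect to $\Ber_I(\frac12)$ is a matrix element of a product of i.i.d.\ random matrices. These matrices are contractions in mean square. Hence the variance of the product, applied to a vector, is at most the squared norm lost by its mean, and this loss is a difference of two partition functions. The resulting bound is effective when $I$ has comparable distances to the two ends of the segment. A monotonicity property allows us to shorten the longer side.

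In the low density phase, adding a site at the left end multiplies the weight of a configuration by a Bernoulli factor, up to an error whose sign is the same for all configurations. The total variation distance is then controlled by the total mass of the errors, which is again a difference of partition functions.

\subsection{Outline of the paper}\label{sec:Outline}

Section \ref{sec:Matrix} sets up the stationary weights. Theorem \ref{thm:Max} is proved in Section \ref{sec:Max}. Theorem \ref{thm:Low} and Proposition \ref{pro:Log} are proved in Section \ref{sec:Low}, which does not depend on Section \ref{sec:Max}.

\section{Matrix representation of the stationary distribution}\label{sec:Matrix}

\subsection{The stationary weights}

We regard configurations as words in the letters $0$ and $1$, and consider functions $B$ on finite words such that, for all words $\eta,\zeta$,
\begin{equation}\label{eq:Relations}
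\begin{gathered}
B(0\eta)=(1+u)B(\eta),\qquad B(\eta1)=(1+v)B(\eta),\\
B(\eta10\zeta)=qB(\eta01\zeta)+(1-q)\big(B(\eta0\zeta)+B(\eta1\zeta)\big).
\end{gathered}
\end{equation}
To construct a solution, let $g_{-1}=0$ and $g_h=\sqrt{(1-q^{h+1})(1-uvq^h)}$ for $h\geq0$, where $0^0=1$ and the root may be imaginary if $uv>1$. Define matrices indexed by $\N_0=\{0,1,\dots\}$ by
\begin{equation}\label{def:DE}
\begin{split}
(Df)(h)&=(1+vq^h)f(h)+g_hf(h+1),\\
(Ef)(h)&=(1+uq^h)f(h)+g_{h-1}f(h-1).
\end{split}
\end{equation}
The matrix $D+E$ is symmetric. If $uv<1$, all entries of $D$ and $E$ are non-negative. We let $B_{u,v}(\eta)$ be the $(0,0)$ entry of the product obtained from $\eta$ by writing $D$ for each $1$ and $E$ for each $0$. The \textbf{partition function} is
\begin{equation*}
Z_n=Z_n(u,v):=\sum_{\eta\in\{0,1\}^n}B_{u,v}(\eta)=(D+E)^n(0,0).
\end{equation*}
The following lemma is the matrix product ansatz of \cite{DEHP}. We recall its proof.

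\begin{lemma}\label{lem:MPA}
The solutions of \eqref{eq:Relations} are the multiples of $B_{u,v}$. Each $B_{u,v}(\eta)$ is a non-zero polynomial in $1+u$ and $1+v$ with non-negative coefficients, and $\mu(\eta)=B_{u,v}(\eta)/Z_N$ for $\eta\in\{0,1\}^N$.
\end{lemma}

\begin{proof}
The matrix $(D-1)(E-1)-q(E-1)(D-1)$ is diagonal, with entries
\[
(1-q)uvq^{2h}+g_h^2-qg_{h-1}^2=1-q.
\]
Thus $DE=qED+(1-q)(D+E)$. Together with the form of row $0$ of $E$ and column $0$ of $D$, this shows that $B_{u,v}$ solves \eqref{eq:Relations}.

A word without a factor $10$ has the form $0^i1^j$, and any solution gives it the weight $(1+u)^i(1+v)^jB(\emptyset)$. The last relation in \eqref{eq:Relations} reduces every other word to words that are shorter or have fewer inversions. The first two claims follow by induction.

For the last claim, fix $\eta$, let $\eta^{(x)}$ be $\eta$ with site $x$ deleted, and put $s_x=(1-q)(1-2\eta(x))B_{u,v}(\eta^{(x)})$. By \eqref{eq:Relations}, the net flow of the weight $B_{u,v}$ into $\eta$ equals $-s_1$ at the left boundary, $s_x-s_{x+1}$ at the edge $\{x,x+1\}$, and $s_N$ at the right boundary. These terms sum to zero.
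\end{proof}

\subsection{Two elementary observations}

For $uv<1$ and $t>0$, define the positive vector
\begin{equation}\label{def:Phi}
\varphi_t(h):=t^{-h}\prod_{k=0}^{h-1}\sqrt{\frac{1-uvq^k}{1-q^{k+1}}},\qquad h\in\N_0.
\end{equation}
It satisfies $\varphi_t(0)=1$ and
\begin{equation}\label{eq:Phi}
g_h\varphi_t(h+1)=\frac{1-uvq^h}{t}\,\varphi_t(h),\qquad g_{h-1}\varphi_t(h-1)=t(1-q^h)\,\varphi_t(h).
\end{equation}
In particular, for $u>0$,
\begin{equation}\label{eq:Eigen}
D\varphi_u=(1+u^{-1})\varphi_u,\qquad E\varphi_u=(1+u)\varphi_u.
\end{equation}
We will also use that for probability measures $\nu,\nu'$ and a constant $\theta\geq0$,
\begin{equation}\label{eq:Minor}
\nu\geq\theta\nu'\ \text{ pointwise}\quad\Longrightarrow\quad\TV{\nu-\nu'}\leq1-\theta.
\end{equation}

\section{Approximation in the maximal current phase}\label{sec:Max}

The weights are continuous in $u$ and $v$, and the bound in Theorem \ref{thm:Max} does not depend on them. By this and the particle--hole symmetry, we may assume throughout this section that $-1<v\leq u<1$. We work in $\ell^2(\N_0)$, with $\delta_0$ the unit vector at $0$, and set
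\begin{equation*}
P:=\tfrac14(D+E),\qquad f_n:=P^n\delta_0,\qquad z_n:=f_n(0)=4^{-n}Z_n.
\end{equation*}
Since $P$ is symmetric, $\langle f_k,f_n\rangle=z_{k+n}$. Fix $m=|I|$. For $\zeta\in\{0,1\}^m$, let $X_\zeta$ be the product obtained from $\zeta$ by writing $D/2$ for each $1$ and $E/2$ for each $0$. Let $\nu_{\ell,r}$ be the stationary law of $m$ consecutive sites with $\ell$ further sites on their left and $r$ on their right. Then $\mu_I=\nu_{a-1,N-b}$, and Lemma \ref{lem:MPA} gives
\begin{equation}\label{eq:Marginal}
\nu_{\ell,r}(\zeta)=2^{-m}\,\frac{\langle f_\ell,X_\zeta f_r\rangle}{z_{\ell+m+r}}.
\end{equation}

\subsection{Regularity of the partition function}

The \textbf{Al-Salam--Chihara polynomials} are defined by $Q_{-1}=0$, $Q_0=1$ and
\[
2xQ_h(x)=Q_{h+1}(x)+(u+v)q^hQ_h(x)+g_{h-1}^2Q_{h-1}(x).
\]
For $|u|,|v|<1$, they are orthogonal in the variable $x=\cos\theta$ with respect to the measure
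\begin{equation}\label{eq:ASC}
\prod_{k\geq0}\frac{|1-q^ke^{2i\theta}|^2}{|1-uq^ke^{i\theta}|^2\,|1-vq^ke^{i\theta}|^2}\,\dif\theta,\qquad\theta\in[0,\pi];
\end{equation}
see Section 14.8 of \cite{KLS}, the case $q=0$ following by continuity. By \eqref{def:DE}, $P$ is the matrix of multiplication by $(1+x)/2$ in the corresponding orthonormal basis. In particular, $P$ is positive semi-definite.

\begin{lemma}\label{lem:Regular}
The sequence $(z_n)$ is decreasing, and $z_n/z_k\geq(k/n)^2$ for all $n\geq k\geq140\kappa^2$.
\end{lemma}

\begin{proof}
Substitute $s=\sin^2(\theta/2)=1-(1+x)/2$ in \eqref{eq:ASC}. This gives $z_n=\int_0^1(1-s)^nw(s)\,\dif s$, which is decreasing in $n$, where $w(s)$ is a constant multiple of
\begin{equation*}
\sqrt{s(1-s)}\ \prod_{k\geq1}\Big(1+\frac{16q^k}{(1-q^k)^2}\,s(1-s)\Big)\prod_{k\geq0}\ \prod_{y=uq^k,\,vq^k}\frac{1}{(1-y)^2+4ys}.
\end{equation*}
Since $1-q^k\geq kq^{(k-1)/2}(1-q)$ by the AM--GM inequality, the first product has logarithmic derivative at most $\sum_{k\geq1}16\kappa^2/k^2\leq27\kappa^2$. A factor of the second product is non-increasing if $y\geq0$. If $y<0$, its logarithmic derivative is
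\[
\frac{4|y|}{(1+|y|)^2-4|y|s}\leq\frac{4|y|}{1-s},
\]
and the sum of $4|y|$ over all factors is at most $8\kappa$. Therefore
\[
\frac{w'(s)}{w(s)}\leq\frac{1}{2s}+\frac{35\kappa^2}{1-s}.
\]
The function $s(1-s)^{n+1}w(s)$ vanishes at both endpoints, so
\begin{equation*}
0=\int_0^1\big(s(1-s)^{n+1}w(s)\big)'\,\dif s\leq\frac32z_n-\Big(n+\frac52-35\kappa^2\Big)(z_n-z_{n+1}).
\end{equation*}
For $n\geq140\kappa^2$, this yields $z_{n+1}/z_n\geq n/(n+2)\geq n^2/(n+1)^2$. Multiplying these inequalities proves the claim.
\end{proof}

\subsection{A second moment bound}

\begin{lemma}\label{lem:Contract}
Every finitely supported $f$ satisfies $\|Df\|^2+\|Ef\|^2\leq8\|f\|^2$.
\end{lemma}

\begin{proof}
We use Schur's test. If $G$ is symmetric with non-negative entries and $G\varphi\leq c\varphi$ for a positive vector $\varphi$, then $\langle f,Gf\rangle\leq c\|f\|^2$. This follows from $2f(h)f(k)\leq f(h)^2\frac{\varphi(k)}{\varphi(h)}+f(k)^2\frac{\varphi(h)}{\varphi(k)}$.

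If $v\leq0$, take $\varphi=\varphi_1$. By \eqref{eq:Phi},
\[
(D\varphi)(h)=\big(2+v(1-u)q^h\big)\varphi(h),\qquad(E\varphi)(h)=\big(2-(1-u)q^h\big)\varphi(h),
\]
and both are at most $2\varphi(h)$. As $D^\T+E^\T=D+E$, we get $(D^\T D+E^\T E)\varphi\leq2(D+E)\varphi\leq8\varphi$, and the test applies.

If $0<v\leq u$, then $D_0=D-1$ and $E_0=E-1$ have non-negative entries. Take $\varphi=\varphi_u$. By \eqref{eq:Eigen} and \eqref{eq:Phi},
\begin{align*}
\big((D_0^\T D_0+E_0^\T E_0)\varphi\big)(h)&=u^{-1}(D_0^\T\varphi)(h)+u\,(E_0^\T\varphi)(h)\\
&=\big(2-(u-v)(u^{-1}-u)q^h\big)\varphi(h)\leq2\varphi(h).
\end{align*}
Hence $\|Df\|^2+\|Ef\|^2\leq4\|f\|^2+2\big(\|D_0f\|^2+\|E_0f\|^2\big)\leq8\|f\|^2$.
\end{proof}

The next lemma is the central step.

\begin{lemma}\label{lem:Second}
For all $\ell,r\geq0$,
\begin{equation*}
\TV{\nu_{\ell,r}-\Ber_I\Big(\frac12\Big)}\leq\frac{\sqrt{z_{2\ell}\,(z_{2r}-z_{2r+2m})}}{2\,z_{\ell+m+r}}.
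\end{equation*}
\end{lemma}

\begin{proof}
Let $\zeta$ be uniform on $\{0,1\}^m$. The $m$ factors of $X_\zeta$ are independent with mean $P$, so $\E[X_\zeta f_r]=f_{r+m}$. Applying Lemma \ref{lem:Contract} to one factor after the other gives $\E\|X_\zeta f_r\|^2\leq\|f_r\|^2$. Hence
\[
\E\|X_\zeta f_r-f_{r+m}\|^2\leq\|f_r\|^2-\|f_{r+m}\|^2=z_{2r}-z_{2r+2m}.
\]
By \eqref{eq:Marginal}, the total variation distance equals $\E|\langle f_\ell,X_\zeta f_r-f_{r+m}\rangle|/(2z_{\ell+m+r})$. Now use the Cauchy--Schwarz inequality and $\|f_\ell\|^2=z_{2\ell}$.
\end{proof}

\subsection{Shortening the segment}

\begin{lemma}\label{lem:Short}
If $r'\geq r\geq140\kappa^2$, then $\TV{\nu_{\ell,r'}-\nu_{\ell,r}}\leq2(\ell+m)/r$. The same holds with the two sides interchanged.
\end{lemma}

\begin{proof}
All $2\times2$ minors of $P$ are non-negative. Indeed, $P$ is tridiagonal with non-negative entries, so the subtracted term of a minor vanishes unless the minor is principal, and $P$ is positive semi-definite. By the Cauchy--Binet formula, the $2\times2$ minors of $P^n$ are non-negative as well. Since $f_{n+1}=P^n(P\delta_0)$, we get for every $h$
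\[
f_{n+1}(h)z_n-f_n(h)z_{n+1}=P(1,0)\big(P^n(0,0)P^n(h,1)-P^n(0,1)P^n(h,0)\big)\geq0.
\]
Thus $f_n/z_n$ is entrywise non-decreasing in $n$. As $f_\ell$ and $X_\zeta$ have non-negative entries, \eqref{eq:Marginal} and Lemma \ref{lem:Regular} give
\[
\nu_{\ell,r'}\geq\frac{z_{r'}}{z_{\ell+m+r'}}\,\frac{z_{\ell+m+r}}{z_r}\,\nu_{\ell,r}\geq\Big(\frac{r}{\ell+m+r}\Big)^2\nu_{\ell,r}.
\]
The claim follows from \eqref{eq:Minor}. For the other side, apply the same monotonicity to $f_\ell$.
\end{proof}

\subsection{From the second moment bound to a product measure}

\begin{proof}[Proof of Theorem \ref{thm:Max}]
We may assume $m\leq L$. Let $K=\lfloor(L/m)^{1/6}\rfloor$, and set $\ell=\min(a-1,KL)$ and $r=\min(N-b,KL)$. The shorter side has length $L$ and is unchanged. By Lemma \ref{lem:Short},
\[
\TV{\mu_I-\nu_{\ell,r}}\leq\frac{2(L+m)}{KL}\leq\frac4K.
\]
We have $\ell,r\geq L$ and $2L\leq\ell+m+r\leq3KL$, so Lemma \ref{lem:Regular} yields
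\[
z_{2\ell}\leq z_{2L},\qquad z_{2r}-z_{2r+2m}\leq\frac{2m}{L}\,z_{2L},\qquad z_{2L}\leq\frac{9K^2}{4}\,z_{\ell+m+r}.
\]
Inserting these bounds into Lemma \ref{lem:Second}, we obtain
\[
\TV{\mu_I-\Ber_I\Big(\frac12\Big)}\leq\frac4K+2K^2\sqrt{\frac mL}\leq10\Big(\frac mL\Big)^{1/6}.\qedhere
\]
\end{proof}

\section{Approximation in the high and low density phase}\label{sec:Low}

\subsection{A pointwise comparison with product weights}

For $x>0$, let $\lambda(x):=2+x+x^{-1}$.

\begin{lemma}\label{lem:Shift}
For $u>0$, $v>-1$ and every word $\eta$,
\begin{equation}\label{eq:Shift}
B_{u,v}(1\eta)=(1+u^{-1})B_{u,v}(\eta)+(v-u^{-1})B_{qu,v}(\eta).
\end{equation}
Consequently,
\begin{equation}\label{eq:ZShift}
Z_{n+1}(u,v)=\lambda(u)Z_n(u,v)+(v-u^{-1})Z_n(qu,v).
\end{equation}
\end{lemma}

\begin{proof}
Write $B=B_{u,v}$ and $B'(\eta)=B(1\eta)-(1+u^{-1})B(\eta)$. Then $B'(\emptyset)=v-u^{-1}$, and $B'$ inherits the second and third relation in \eqref{eq:Relations}. Moreover,
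\[
B'(0\eta)=q(1+u)B(1\eta)+(1-q)\big((1+u)B(\eta)+B(1\eta)\big)-\lambda(u)B(\eta)=(1+qu)B'(\eta).
\]
So $B'=(v-u^{-1})B_{qu,v}$ by Lemma \ref{lem:MPA}. Adding $B(0\eta)=(1+u)B(\eta)$ to \eqref{eq:Shift} and summing over $\eta$ gives \eqref{eq:ZShift}.
\end{proof}

From now on, let $u>\max(1,v)$, and write $\lambda=\lambda(u)$, $\rho=\frac{1}{1+u}=\frac{\alpha}{1-q}$ and $y_n=\lambda^{-n}Z_n(u,v)$. By \eqref{eq:ZShift}, the sequence $(y_n)$ is non-decreasing if $uv\geq1$ and decreasing if $uv<1$.

\begin{lemma}\label{lem:Compare}
For every $I=\lsem a,b\rsem$,
\begin{equation*}
\TV{\mu_I-\Ber_I(\rho)}\leq\sum_{n\geq N-b}\frac{Z_n(qu,v)}{Z_n(u,v)}.
\end{equation*}
\end{lemma}

\begin{proof}
Projections do not increase the distance, so we may take $a=1$. Note that $1+u^{-1}=\lambda\rho$ and $1+u=\lambda(1-\rho)$. Suppose that $uv\geq1$. Removing the letters of $\xi\in\{0,1\}^b$ from the left, by \eqref{eq:Relations} and \eqref{eq:Shift}, we get for every word $\eta$
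\[
B_{u,v}(\xi\eta)\geq\lambda^b\,\Ber_I(\rho)(\xi)\,B_{u,v}(\eta).
\]
Summing over $\eta\in\{0,1\}^{N-b}$ gives $\mu_I\geq(y_{N-b}/y_N)\Ber_I(\rho)$. If $uv<1$, both inequalities are reversed. In either case, \eqref{eq:Minor} yields
\[
\TV{\mu_I-\Ber_I(\rho)}\leq1-\frac{\min(y_{N-b},y_N)}{\max(y_{N-b},y_N)}\leq\sum_{n=N-b}^{N-1}\Big|\frac{y_{n+1}}{y_n}-1\Big|.
\]
The claim follows from \eqref{eq:ZShift}, since $|v-u^{-1}|\leq\lambda$.
\end{proof}

\subsection{Growth of the partition function}

It remains to show that lowering $u$ lowers the exponential growth rate of $Z_n$. Fix $t$ with $\max(1,v)<t<u$, and $\Lambda$ with $\lambda(t)<\Lambda<\lambda$, both depending only on $u$ and $v$.

\begin{lemma}\label{lem:Growth}
There is a constant $A=A(u,v)$ such that for all $q\in[0,1)$ and $n\geq0$,
\begin{equation*}
Z_n(u,v)\geq A^{-\kappa}\lambda^n\qquad\text{and}\qquad Z_n(t,v)\leq A^\kappa\Lambda^n.
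\end{equation*}
\end{lemma}

\begin{proof}
For the first bound, we have $y_n\geq y_0=1$ if $uv\geq1$. If $uv<1$, then $(D+E)\varphi_u=\lambda\varphi_u$ by \eqref{eq:Eigen}, and hence
\[
\lambda^n=\langle\varphi_u,(D+E)^n\delta_0\rangle\leq\|\varphi_u\|\,Z_{2n}(u,v)^{1/2}.
\]
Thus $y_n\geq y_{2n}\geq\|\varphi_u\|^{-2}$. By \eqref{def:Phi},
\[
\|\varphi_u\|^2\leq\frac{1}{1-u^{-2}}\prod_{k\geq0}\frac{1+uq^k}{1-q^{k+1}}\leq\frac{e^{(u+2)\kappa}}{1-u^{-2}},
\]
where we used $-\sum_{k\geq1}\log(1-q^k)=\sum_{j\geq1}\frac{q^j}{j(1-q^j)}\leq\sum_{j\geq1}\frac{\kappa}{j^2}$.

For the second bound, recall from Lemma \ref{lem:MPA} that $Z_n$ is non-decreasing in both arguments. It thus suffices to bound $Z_n(t,t)$. Let $M(x)=\sup_{n\geq0}\Lambda^{-n}Z_n(x,t)\geq1$. For $x\leq1/t$, we have $Z_n(x,t)\leq Z_n(1/t,t)=\lambda(t)^n$ by \eqref{eq:ZShift}, so $M(x)=1$. For $1/t<x\leq t$, we have $\lambda(x)\leq\lambda(t)$, so \eqref{eq:ZShift} gives
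\[
Z_{n+1}(x,t)\leq\lambda(t)Z_n(x,t)+tZ_n(qx,t).
\]
By induction on $n$, this implies $M(x)\leq A_0M(qx)$ with $A_0=1+t/(\Lambda-\lambda(t))$. Since $q^kt\leq1/t$ for $k=\lceil2\kappa\log t\rceil$, we conclude that $M(t)\leq A_0^k$.
\end{proof}

\subsection{From the pointwise comparison to a product measure}

\begin{proof}[Proof of Theorem \ref{thm:Low}]
Let $\theta=1/(2u\kappa)\in(0,1)$. Then
\[
1+qu\leq(1+u)e^{-1/(2\kappa)}\leq(1+u)^{1-\theta}\leq(1+u)^{1-\theta}(1+t)^\theta.
\]
As a function of its first argument $x$, the partition function is a polynomial in $1+x$ with non-negative coefficients. So H\"older's inequality gives $Z_n(qu,v)\leq Z_n(u,v)^{1-\theta}Z_n(t,v)^\theta$. With Lemma \ref{lem:Growth},
\[
\frac{Z_n(qu,v)}{Z_n(u,v)}\leq\Big(\frac{Z_n(t,v)}{Z_n(u,v)}\Big)^\theta\leq A^{1/u}\Big(\frac\Lambda\lambda\Big)^{n/(2u\kappa)}.
\]
Summing this geometric series in Lemma \ref{lem:Compare} proves the theorem.
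\end{proof}

\subsection{Necessity of the logarithm}

\begin{proof}[Proof of Proposition \ref{pro:Log}]
We have $q=e^{-1/k}$. For $0\leq i\leq k$, let $u_i=q^iu=e^{1-i/k}$, $\lambda_i=\lambda(u_i)$ and $w_i=1-u_i^{-1}$. Then $w_k=0$ and $w_i\geq\frac13$ for $i\leq k/2$. Since $\lambda_i=2+2\cosh(1-i/k)$, convexity gives $i/k\leq\lambda_0-\lambda_i\leq3i/k$.

Expand $B_{u,v}(\eta)$ from left to right by \eqref{eq:Relations} and \eqref{eq:Shift}, starting at level $0$. A site read at level $i$ is either a Bernoulli-$\frac{1}{1+u_i}$ site of total weight $\lambda_i$, or an occupied site of weight $w_i$ which raises the level to $i+1$. So $\mu$ is a mixture of product measures, as in \cite{JM}. It is indexed by the final level $J\leq k$ and the lengths $G_1,\dots,G_J\geq1$ of consecutive blocks at the right end of the segment. Here block $i$ consists of the site which raises the level to $i$ and the Bernoulli sites of level $i$. The mixing weights are proportional to
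\[
\prod_{i=1}^J\frac{w_{i-1}}{\lambda_0}\Big(\frac{\lambda_i}{\lambda_0}\Big)^{G_i-1},\qquad\text{subject to }G_1+\dots+G_J\leq N.
\]

Drop the constraint for the moment. Then $\mathbb P(J=j)$ is proportional to $\prod_{i\leq j}w_{i-1}/(\lambda_0-\lambda_i)$. Given $J$, the $G_i$ are independent geometric variables with means $\lambda_0/(\lambda_0-\lambda_i)\in[k/i,6k/i]$. The expected total length is $O(k\log k)=o(N)$. Hence the constraint holds with probability tending to $1$, and we may ignore it.

The probability $\mathbb P(J=j)$ at least doubles with each step up to $j=k/18$, so $J\geq k/20$ with probability tending to $1$. Given such a value of $J$, the sum of the $G_i$ over $k^{3/4}\leq i\leq k/20$ has mean at least $(\frac14-o(1))k\log k$ and variance $O(k^{5/4})$. By Chebyshev's inequality, with probability tending to $1$, the last $\frac15k\log k$ sites all lie in blocks with index $i\geq k^{3/4}$.

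On this event, and given the blocks, the sites of $I$ are occupied independently, each with probability at least $\rho+\frac16k^{-1/4}$. Thus $I$ contains more than $\rho k+\frac1{12}k^{3/4}$ particles with $\mu$-probability tending to $1$. Under $\Ber_I(\rho)$, the probability of this event tends to $0$.
\end{proof}

\end{document}
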